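\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathbb O}
\newcommand{\EE}{\mathbb E}
\newcommand{\SSS}{\mathbb S}
\newcommand{\DD}{\mathfrak D}
\newcommand{\HH}{\mathcal H}
\newcommand{\AAA}{\mathcal A}
\newcommand{\gm}{\mathfrak g^{\mathfrak m}}
\newcommand{\dg}{\mathfrak{dg}^{\mathfrak m}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\zm}{\zeta^{\mathfrak m}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rank}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Broadhurst--Kreimer bounds in large depth}
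\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the upper bound predicted by Broadhurst and Kreimer for the span
of the multiple zeta values of weight $n$ and depth at most $r$, whenever
$n\le62$ or $n\le3r+49$. We also prove Brown's formula for the rank of the
totally odd coaction matrix for all $r$ and $n\le3r+10$. For this we show
that the generator of weight three generates a free ideal in the totally
odd action, which reduces the formula to a published computation in low
weight. The upper bound in all weights and depths is not proved. It is
reduced to the injectivity of one explicit linear map.
\end{abstract}

\maketitle

\section*{Introduction}

Markarian \cite{Ma} has shown that the pentagon equation is equivalent to
a system of quadratic relations between associator coefficients. The
Deligne--Drinfeld conjecture is now a theorem \cite{Op,Wi,Hi}. Modulo
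$\zeta(2)$, these relations therefore give all motivic relations between
multiple zeta values, and the number of independent values in each weight
is known. It is not known how these values are distributed by depth.

Put
\[
\OO=\frac{s^3}{1-s^2},\qquad
\EE=\frac{s^2}{1-s^2},\qquad
\SSS=\frac{s^{12}}{(1-s^4)(1-s^6)},
\]
and define integers $b_{n,r}$ and $u_{n,r}$ by
\begin{equation}\label{eq:series}
\sum b_{n,r}s^nt^r=\frac{1+\EE t}{1-\OO t+\SSS t^2-\SSS t^4},
\qquad
\sum u_{n,r}s^nt^r=\frac1{1-\OO t+\SSS t^2}.
\end{equation}
Broadhurst and Kreimer \cite{BK} conjectured that the multiple zeta values
of weight $n$ and depth at most $r$ span a space of dimension
$b_{n,0}+\dots+b_{n,r}$. Brown \cite[\S10]{Br2} conjectured that $u_{n,r}$
is the rank of the matrix $C_{n,r}$ of the iterated coaction on the values
whose indices are odd and at least $3$.

The predicted upper bound is known in depth at most three, by work of
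Zagier and Goncharov \cite{Go,IKZ}. The inequality
$\rank C_{n,r}\le u_{n,r}$ is known for $r\le4$ \cite{Ta,DMNW}. Computer
calculations cover all depths up to weight $29$ for the motivic form of
the first conjecture \cite{NW}, and up to weight $30$ for the second
\cite{Br2,Ta}.

Here we work at the other end of the depth filtration, where $n-3r$ is
bounded and $r$ is arbitrary. Theorem~\ref{thm:bk} gives the
Broadhurst--Kreimer upper bound for $n\le3r+49$, and for all depths if
$n\le62$. The proof degenerates the period polynomial relations to
commutation relations, using a recent theorem of Wang \cite{Wa} on periods
of cusp forms. Theorem~\ref{thm:odd} gives $\rank C_{n,r}=u_{n,r}$ for
$n\le3r+10$. Its proof uses the Shirshov--Witt theorem to pass from weight
at most $30$ to unbounded depth.

These results fall short of both conjectures. Our degeneration acquires a
syzygy in weight $63$, and we do not know how to exclude syzygies of the
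actual relations in general. Theorem~\ref{thm:criterion} shows that it
would suffice to exclude them on any one nonzero module. Nothing here
decides whether the double shuffle relations imply the pentagon equation.

Section~\ref{sec:relations} constructs the degeneration,
Section~\ref{sec:bounds} proves the upper bounds, and
Section~\ref{sec:odd} treats the totally odd matrix and the criterion.
Appendix~\ref{app:coefficients} lists the resulting ranks.

\section{Period polynomial relations}\label{sec:relations}

\subsection{The depth filtration}\label{subsec:depth}

Let $\HH$ be the algebra of motivic multiple zeta values, graded by
weight, and put $\AAA=\HH/\zm(2)\HH$. Let $\DD_r$ be the span of the
values of depth at most $r$. The period map sends $\DD_r\HH_n$ onto the
corresponding span of real numbers.

Let $\gm\subset\Lie(e_0,e_1)$ be the motivic Lie algebra, with the Ihara
bracket. It is filtered by the degree in $e_1$, again called depth, and
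its associated graded Lie algebra is $\dg$. We use the following facts
from \cite{Br1,Br2}.

\begin{enumerate}
\item[(F1)] The Lie algebra $\gm$ is generated by elements
$\sigma_{2a+1}$, $a\ge1$, equal to $(\operatorname{ad}e_0)^{2a}e_1$ modulo
depth two. It acts on $\Q\langle e_0,e_1\rangle$ by the linearized Ihara
action. An element of depth at least $k$ raises the degree in $e_1$ by at
least $k$.
\item[(F2)] The graded dual of $U(\gm)$ is $\AAA$. The value attached to a
word $w$ sends $u\in U(\gm)$ to the coefficient of $w$ in $u\cdot1$.
\item[(F3)] There is an isomorphism $\HH\simeq\AAA\otimes\Q[\zm(2)]$ of
graded $\AAA$-comodules. The coaction $\Delta$ maps $\DD_r\HH$ into
$\sum_{p+q=r}\DD_p\AAA\otimes\DD_q\HH$, and $\DD_0\HH=\Q$.
\item[(F4)] The part of $\dg$ of weight $n$ and depth $r$ is zero unless
$n\equiv r\pmod2$.
\item[(F5)] If $\sum_{a+b=m}c_{ab}X^{2a}Y^{2b}$, with $a,b\ge1$, is an even
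period polynomial of weight $2m+2$, then $c_{ab}=-c_{ba}$ and
$\sum_{a<b}c_{ab}\{\sigma_{2a+1},\sigma_{2b+1}\}$ has depth at least three.
\end{enumerate}

The relations in (F5) are due to Ihara and Takao.

\begin{definition}
Let $V$ have basis $v_a$, $a\ge1$, with $v_a$ of weight $2a+1$. The tensor
algebra $T=T(V)$ is graded by weight and length. For a bigraded space $M$,
write $h_M(s,t)$ for its Hilbert series. Thus $h_T=1/(1-\OO t)$.

Let $R_m\subset V\otimes V$ consist of the elements
$\sum_{a<b}c_{ab}[v_a,v_b]$ with $(c_{ab})$ as in (F5). Put
$R=\bigoplus_mR_m$, let $I\subset T$ be the ideal generated by $R$, and
put
\[
\fa=\Lie(V)/(R),\qquad A=U(\fa)=T/I.
\]
\end{definition}

\subsection{Independence of periods}

Put $d(m)=\dim S_{2m+2}(\mathrm{SL}_2(\mathbb Z))$. Then
$\sum d(m)s^{2m+2}=\SSS$, and
\begin{equation}\label{eq:d}
\begin{gathered}
d(m)\le\frac{m+1}6,\\
d(3)=d(4)=d(6)=0,\qquad d(5)=d(7)=d(8)=1.
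\end{gathered}
\end{equation}
For a cusp form $f$ of weight $2m+2$, put
$\Lambda(f,w)=\int_0^\infty f(iy)y^{w-1}dy$. By the Eichler--Shimura
theorem \cite{KZ}, the formula
\begin{equation}\label{eq:es}
c_{a,m-a}=(-1)^a\binom{2m}{2a}\Lambda(f,2a+1),\qquad 0<a<m,
\end{equation}
identifies the cusp forms with real Fourier coefficients with
$R_m\otimes\R$. In particular $h_R=\SSS t^2$.

The next lemma is a case of Wang's theorem \cite{Wa}. We include the short
proof.

\begin{lemma}\label{lem:periods}
Any $d(m)$ of the coordinates $c_{a,m-a}$ with $1\le a<m/2$ form a basis
of the dual of $R_m$.
\end{lemma}

\begin{proof}
Let $f\ne0$ have real coefficients. We show that $\Lambda(f,w)$ cannot
vanish at $d=d(m)$ distinct real points $w<m+1$.

Suppose that $f$ vanishes at a point $iy$ with $y>1$. This point is not
elliptic, so there is a modular form of weight $12$ whose only zero is a
simple zero there. Dividing $f$ by it gives a cusp form of weight lower by
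$12$, and lowers the dimension by one. Hence $f(ie^u)$ has $p\le d-1$ sign
changes on $u>0$.

The functional equation gives
\[
\Lambda(f,m+1-\lambda)
=\pm2\int_0^\infty f(ie^u)e^{(m+1)u}\,\kappa(\lambda u)\,du,
\]
where $\kappa=\cosh$ for odd $m$ and $\kappa=\sinh$ for even $m$. Suppose
that this vanishes at distinct positive $\lambda_0,\dots,\lambda_p$.
Choose a nonzero real combination $g$ of the $\kappa(\lambda_ju)$ that
vanishes at the $p$ sign changes. It is an even or odd combination of
$2p+2$ real exponentials, so it has at most $2p+1$ real zeros, counted
with multiplicity. Its positive zeros are therefore exactly the prescribed
ones, and they are simple. Then $f(ie^u)g(u)$ has constant sign, and its
integral against $e^{(m+1)u}$ is nonzero. This is a contradiction. The
lemma follows from \eqref{eq:es}.
\end{proof}

\subsection{The commutation graph}

\begin{definition}
List the positive integers as
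\[
(p_1,p_2,p_3,\dots)=(1,2,3,5,4,6,7,8,\dots).
\]
Let $G$ be the graph on the positive integers whose edges are the pairs
$\{p_i,m-p_i\}$ with $1\le i\le d(m)$. Let $R^0\subset V\otimes V$ be
spanned by the $[v_a,v_b]$ for the edges $\{a,b\}$, and let $I_0\subset T$
be the ideal generated by $R^0$.
\end{definition}

By \eqref{eq:d}, $p_i<m/2$ for $i\le d(m)$. Thus $G$ has exactly $d(m)$
edges of sum $m$. Give the vertex $a$ the weight $2a+1$, and let
$\mathbb K_j(s)$ be the generating series of the $j$-cliques of $G$ by
total weight. Then $\mathbb K_1=\OO$ and $\mathbb K_2=\SSS$. Put
\[
\Gamma=\sum_{j\ge3}(-1)^{j-1}\mathbb K_jt^j .
\]

\begin{lemma}\label{lem:cliques}
Every monomial $s^nt^j$ of $\Gamma$ has $n\ge63$ and $n-3j\ge54$.
\end{lemma}

\begin{proof}
The pairs in $\{1,2,3,5\}$ have sums between $3$ and $8$. By \eqref{eq:d},
the only edges with such sums are $\{1,4\}$, $\{1,6\}$ and $\{1,7\}$.
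Hence $\{1,2,3,5\}$ contains no edge.

A clique with at least three vertices therefore contains an edge $\{a,b\}$
disjoint from $\{p_1,\dots,p_4\}$. This forces $d(a+b)\ge5$, so
$a+b\ge29$. The weight of the clique is at least $2(a+b)+2+3\ge63$. Each
vertex $c$ contributes $2(c-1)\ge0$ to $n-3j$, so
$n-3j\ge2(a+b-2)\ge54$.
\end{proof}

\begin{prop}[Degeneration]\label{prop:degeneration}
For all $j$, $n$ and $\ell$,
\[
\dim(I^j)_{n,\ell}\ge\dim(I_0^j)_{n,\ell}.
\]
Moreover,
\begin{equation}\label{eq:cf}
h_{T/I_0}=\frac1{1-\OO t+\SSS t^2-\Gamma}.
\end{equation}
\end{prop}

\begin{proof}
We may work over $\R$. By Lemma~\ref{lem:periods}, $R_m$ has a basis
\[
\rho_i=[v_{p_i},v_{m-p_i}]
 +(\text{commutators of pairs that are not edges}),
\qquad 1\le i\le d(m).
\]
Put $\omega(p_i)=3^{-i}$. For $\lambda>0$, let $g_\lambda$ be the
automorphism of $T$ with $g_\lambda v_a=\lambda^{\omega(a)}v_a$. An edge
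$\{a,b\}$ of sum $m$ has $\omega(a)+\omega(b)>3^{-d(m)}$. Any other pair
of sum $m$ avoids $p_1,\dots,p_{d(m)}$, so it has
$\omega(a)+\omega(b)<3^{-d(m)}$. A scalar multiple of $g_\lambda\rho_i$
therefore tends to $[v_{p_i},v_{m-p_i}]$ as $\lambda\to\infty$.

The space $(g_\lambda I^j)_{n,\ell}$ is spanned by the finitely many
products of weight $n$ of $j$ such rescaled relations and $\ell-2j$
letters. Its dimension does not depend on $\lambda$. In the limit these
products span $(I_0^j)_{n,\ell}$, and the rank can only drop.

Finally, $T/I_0$ is the algebra of the partially commutative monoid of
$G$. Equation \eqref{eq:cf} is the Cartier--Foata formula \cite{CF}.
\end{proof}

\section{Upper bounds}\label{sec:bounds}

\subsection{The quadratic algebra}

Inequalities between series are coefficientwise. For an $\fa$-module $M$,
define
\begin{equation}\label{eq:fox}
\partial_M:R\otimes M\longrightarrow V\otimes M,\qquad
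\sum c_{ab}\,v_a\otimes v_b\otimes x\longmapsto\sum c_{ab}\,v_a\otimes v_bx .
\end{equation}
The presentation of $A$ gives the exact sequence
\[
R\otimes A\xrightarrow{\ \partial_A\ }V\otimes A\longrightarrow A
\longrightarrow\Q\longrightarrow0 .
\]
Consequently
\begin{equation}\label{eq:euler}
h_A=\frac{1+h_{\ker\partial_A}}{1-\OO t+\SSS t^2}.
\end{equation}

\begin{prop}\label{prop:quadratic}
If $n\le62$ or $n\le3r+53$, then $\dim A_{n,r}=u_{n,r}$.
\end{prop}

\begin{proof}
Every monomial $s^nt^r$ in the series involved has $n\ge3r$. If a product
of two such monomials lies in the stated range, then so do both factors.
By Lemma~\ref{lem:cliques} and \eqref{eq:cf},
$u_{n,r}=\dim(T/I_0)_{n,r}$ in this range.
Proposition~\ref{prop:degeneration} gives $\dim A_{n,r}\le u_{n,r}$. The
$u_{n,r}$ in the range are nonnegative, so \eqref{eq:euler} gives the
opposite inequality.
\end{proof}

\subsection{Powers of the relation ideal}

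\begin{definition}
For a bigraded ideal $J\subset T$ generated in positive length, put
\[
B_J(s,t)=\sum_{j\ge0}t^{2j}\,h_{J^j/J^{j+1}}(s,t).
\]
\end{definition}

\begin{lemma}\label{lem:powers}
If $h_{T/J}=1/(1-\OO t+Q)$, then
\[
B_J=\frac1{1-\OO t+(1-t^2)Q}.
\]
\end{lemma}

\begin{proof}
A graded right ideal of a tensor algebra is a free module, so
$J=N\otimes T$ for a bigraded subspace $N$. Then
$J^j=NJ^{j-1}\simeq N\otimes J^{j-1}$, and hence
$h_{J^j/J^{j+1}}=h_N^j\,h_{T/J}$. Put $P=1-\OO t+Q$. From
$h_{T/J}=(1-h_N)h_T$ we get $h_N=Q/P$. Summing the geometric series gives
$B_J=1/(P-t^2Q)$.
\end{proof}

\begin{prop}\label{prop:bound}
One has
\[
\sum_{n,r}\dim\DD_r\HH_n\,s^nt^r
\le\frac{1+\EE t}{1-t}\,B_I
\le\frac{1+\EE t}{1-t}\,B_{I_0}.
\]
\end{prop}

\begin{proof}
Map $T$ onto $U(\gm)$ by $v_a\mapsto\sigma_{2a+1}$. By (F5), the image of
$R_m$ has depth at least three. Its weight is even, so by (F4) it has
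depth at least four. By (F1), an element of $I^j$ of length $\ell$ then
raises the degree in $e_1$ by at least
\[
4j+(\ell-2j)=\ell+2j.
\]
By (F2), it annihilates $\DD_r\AAA$ if $\ell+2j>r$.

Let $j(\ell)$ be the least $j\ge0$ with $\ell+2j>r$. Using
Proposition~\ref{prop:degeneration}, we obtain
\[
\dim\DD_r\AAA_n
\le\sum_\ell\dim(T/I^{j(\ell)})_{n,\ell}
\le\sum_\ell\dim(T/I_0^{j(\ell)})_{n,\ell}.
\]
The two sums are the coefficients of $s^nt^r$ in $B_I/(1-t)$ and
$B_{I_0}/(1-t)$.

It remains to restore $\zm(2)$. Let $\tau:\HH\to\Q[\zm(2)]$ be the
isomorphism of (F3) followed by the counit of $\AAA$. Then
$(1\otimes\tau)\Delta$ is that isomorphism. By (F3), it embeds $\DD_r\HH$
in
\[
\DD_r\AAA\ \oplus\ \bigl(\DD_{r-1}\AAA\otimes\zm(2)\Q[\zm(2)]\bigr).
\]
This gives the factor $1+\EE t$.
\end{proof}

\subsection{The Broadhurst--Kreimer bound}

\begin{theorem}\label{thm:bk}
If $n\le62$ or $n\le3r+49$, then
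\[
\dim\DD_r\HH_n\le b_{n,0}+\dots+b_{n,r}.
\]
The same bound holds for the span of the real multiple zeta values of
weight $n$ and depth at most $r$.
\end{theorem}

\begin{proof}
Put $P=1-\OO t+\SSS t^2-\SSS t^4$ and $P'=P-(1-t^2)\Gamma$. By
\eqref{eq:cf} and Lemma~\ref{lem:powers}, $B_{I_0}=1/P'$. The bound of
Proposition~\ref{prop:bound} thus differs from the asserted one by
\[
\frac{1+\EE t}{1-t}\Bigl(\frac1{P'}-\frac1P\Bigr)
=\frac{(1+\EE t)(1+t)\,\Gamma}{PP'}.
\]
All monomials $s^nt^r$ of $P$ and $P'$ have $n\ge3r$. The factor $1+t$
lowers $n-3r$ by at most $3$, and $1+\EE t$ lowers it by at most $1$. By
Lemma~\ref{lem:cliques}, every monomial of the difference has $n\ge63$ and
$n-3r\ge50$. The last assertion follows by applying the period map.
\end{proof}

\begin{cor}
If $n\le62$ or $n\le3r+49$, then
$\dim\HH_n/\DD_r\HH_n\ge\sum_{k>r}b_{n,k}$.
\end{cor}

\begin{proof}
At $t=1$ the first series in \eqref{eq:series} is $1/(1-s^2-s^3)$. This is
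the Hilbert series of $\HH$ by \cite{Br1}.
\end{proof}

\section{Totally odd values}\label{sec:odd}

\subsection{The totally odd module}

The Lie algebra $\dg$ acts on $\bigoplus_r\Q[x_1,\dots,x_r]$, which is the
tensor algebra on $\Q[x]$. In this action $\sigma_{2a+1}$ is the sum of
left multiplication by the letter $x^{2a}$ and the derivation
\[
D_a:f(x)\longmapsto(x_1-x_2)^{2a}\bigl(f(x_1)-f(x_2)\bigr);
\]
see \cite[\S6]{Br2} and \cite[\S3.1]{Ta}. By (F5), this is an action of
$\fa$.

The derivation $D_a$ kills the letter $x^0$. It sends a letter of odd
exponent to words that contain a letter of odd exponent. The ideal
generated by these letters is therefore a submodule.

\begin{definition}
The quotient by this ideal is the \emph{totally odd module} $T(Z)$, where
$Z$ has basis $z_b=x^{2b}$, $b\ge1$. Give $z_b$ the weight $2b+1$. Brown's
matrix $C_{n,r}$ is the matrix of
\[
T(V)_{n,r}\longrightarrow T(Z)_{n,r},\qquad u\longmapsto u\cdot1,
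\]
in the bases of words \cite[\S3.1]{Ta}. This map factors through
$A_{n,r}$.
\end{definition}

\begin{lemma}\label{lem:action}
Every $\xi\in\fa$ acts on $T(Z)$ by
\[
\xi\cdot w=w\,c(\xi)+\delta_\xi(w),
\]
where $c(\xi)=\xi\cdot1$ lies in $\Lie(Z)$ and $\delta_\xi$ is a
derivation preserving $\Lie(Z)$. One has $\delta_{v_1}=0$ and
\begin{equation}\label{eq:cocycle}
\delta_{[\xi,\eta]}=[\delta_\xi,\delta_\eta],\qquad
c([\xi,\eta])=\delta_\xi c(\eta)-\delta_\eta c(\xi)-[c(\xi),c(\eta)].
\end{equation}
\end{lemma}

\begin{proof}
Retaining the monomials with two positive even exponents gives
\[
D_az_b=\sum_{j=0}^{a-1}\binom{2a}{2j}[z_{b+j},z_{a-j}].
\]
The term $j=0$ is the inner derivation $w\mapsto wz_a-z_aw$. It turns left
multiplication by $z_a$ into right multiplication. Hence $c(v_a)=z_a$ and
\[
\delta_{v_a}z_b=\sum_{j=1}^{a-1}\binom{2a}{2j}[z_{b+j},z_{a-j}].
\]
For $a=1$ the sum is empty. The commutator of two operators of the stated
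form has the same form, with the data \eqref{eq:cocycle}.
\end{proof}

\subsection{A free ideal}

\begin{definition}
The \emph{excess} of the bidegree $(n,r)$ is $e=(n-3r)/2$. It is additive,
and $v_a$ and $z_a$ have excess $a-1$. Let $\mathfrak j\subset\fa$ be the
ideal generated by $v_1$.
\end{definition}

\begin{lemma}\label{lem:free}
The map $-c:\mathfrak j\to\Lie(Z)$ is a homomorphism of Lie algebras.
There is a free bigraded Lie subalgebra $\mathfrak f\subset\mathfrak j$
with
\[
\mathfrak j=\mathfrak f\oplus(\mathfrak j\cap\ker c).
\]
\end{lemma}

\begin{proof}
The homomorphism $\xi\mapsto\delta_\xi$ kills $v_1$, so it kills
$\mathfrak j$. The first assertion follows from \eqref{eq:cocycle}. The
image is a bigraded subalgebra of a free Lie algebra. By the
Shirshov--Witt theorem \cite[Chapter~2]{Re}, it is free on bihomogeneous
generators. Lifting these generators gives a section, and we let
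$\mathfrak f$ be its image.
\end{proof}

\begin{prop}[Reduction to bounded weight]\label{prop:reduction}
Fix $E\ge0$. Suppose that the map $A\to T(Z)$, $u\mapsto u\cdot1$, is
injective in all weights at most $5E+3$. Then it is injective in every
bidegree of excess at most $E$.
\end{prop}

\begin{proof}
We first show that $c$ is injective in excess at most $E$. Otherwise
choose a nonzero bihomogeneous $\xi\in\ker c$ of least excess $e\le E$,
and of least length $r$ for this excess. Its weight $3r+2e$ exceeds
$5E+3$, so $r\ge e+2$.

A Lie monomial of excess $e$ has at most $e$ letters other than $v_1$.
Each monomial of $\xi$ therefore contains $v_1$ at least twice. Such a
monomial lies in the ideal $[\mathfrak j,\mathfrak j]$, as one sees from
the smallest sub-bracket containing two chosen occurrences of $v_1$. Thus
\[
\xi=\sum_i[\eta_i,\eta_i']
\]
with bihomogeneous $\eta_i,\eta_i'\in\mathfrak j$ of excess at most $e$
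and length less than $r$. By minimality, $\ker c$ vanishes in their
bidegrees. Lemma~\ref{lem:free} places them in $\mathfrak f$. Hence
$\xi\in\mathfrak f\cap\ker c=0$, a contradiction.

By Lemma~\ref{lem:action}, $\xi_1\cdots\xi_k\cdot1$ equals
$c(\xi_k)\cdots c(\xi_1)$ modulo products of fewer than $k$ elements of
$\Lie(Z)$. The map $A\to T(Z)$ thus preserves the
Poincar\'e--Birkhoff--Witt filtrations, and its associated graded map is
$\operatorname{Sym}(c)$. Since excess is additive and nonnegative,
$\operatorname{Sym}(c)$ is injective in excess at most $E$.
\end{proof}

\subsection{The rank of Brown's matrix}

We use one computer calculation, due to Brown \cite[\S10]{Br2} and
recorded in \cite[\S2.3]{Ta}:
\begin{equation}\label{eq:computed}
\rank C_{n,r}=u_{n,r}\qquad\text{for }n\le30.
\end{equation}

\begin{theorem}\label{thm:odd}
If $n\le62$ or $n\le3r+53$, then $\rank C_{n,r}\le u_{n,r}$. If
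$n\le3r+10$, then
\[
\rank C_{n,r}=u_{n,r}.
\]
\end{theorem}

\begin{proof}
The map $u\mapsto u\cdot1$ factors through $A$, so the inequality follows
from Proposition~\ref{prop:quadratic}. That proposition and
\eqref{eq:computed} show that $A\to T(Z)$ is injective in weight at most
$30$. Apply Proposition~\ref{prop:reduction} with $E=5$. For $n\le3r+10$
we obtain $\rank C_{n,r}=\dim A_{n,r}=u_{n,r}$.
\end{proof}

\begin{cor}
Let $n\le3r+10$. In weight $n$ and depth $r$, every relation between the
depth one generators of $\dg$ follows from the period polynomial
relations. The totally odd motivic values span a subspace of
$\DD_r\AAA_n/\DD_{r-1}\AAA_n$ of dimension at least $u_{n,r}$.
\end{cor}

\begin{proof}
The map $c$ factors through $\fa\to\dg$ and is injective in this bidegree.
This proves the first assertion. By (F1) and (F2), the entries of
$C_{n,r}$ are the values on the totally odd classes of linear forms on
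$\DD_r\AAA_n/\DD_{r-1}\AAA_n$. This proves the second.
\end{proof}

\begin{rem}
The same proof shows that, for any $E\le26$, a verification of
\eqref{eq:computed} in the bidegrees of excess $e\le E$ and depth
$r\le e+1$ gives the formula for all $n\le3r+2E$.
\end{rem}

\subsection{A criterion in all weights}

Injectivity of $\partial_A$ says that $R$ is strongly free in the sense of
Anick \cite{An}. It would give the Koszul property discussed by Enriquez
and Lochak \cite{EL}. The first step below is a Lie algebra analogue of an
argument of Strebel \cite{St} for group rings.

\begin{theorem}\label{thm:criterion}
Suppose that $\partial_M$ is injective for one nonzero $\fa$-module $M$.
Then, for all $n$ and $r$,
\[
\dim\DD_r\HH_n\le b_{n,0}+\dots+b_{n,r},\qquad \rank C_{n,r}\le u_{n,r}.
\]
\end{theorem}

\begin{proof}
Let $\fa$ act diagonally on $M\otimes A$. Then $\partial_{M\otimes A}$ is
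the sum of $\partial_M\otimes1$ and a map that raises the length in $A$.
Taking the component of least length shows that $\partial_{M\otimes A}$ is
injective.

The module $M\otimes A$ is free and nonzero. Indeed,
$u\otimes x\mapsto\sum u'x\otimes u''$, formed with the coproduct of $A$,
is an isomorphism from the free module $A\otimes M$. Hence $\partial_A$ is
injective.

By \eqref{eq:euler}, $h_A=1/(1-\OO t+\SSS t^2)$, which gives the second
inequality. Lemma~\ref{lem:powers} with $Q=\SSS t^2$ and
Proposition~\ref{prop:bound} give the first.
\end{proof}

\begin{rem}
For $M=T(Z)$, the map \eqref{eq:fox} is, up to sign, the map from period
polynomials studied in \cite[\S3]{Ta}. Its injectivity is asserted there,
but a gap in the proof is pointed out in \cite{DMNW}. We have not used
this assertion, and we have not been able to prove it.
\end{rem}

\appendix

\section{Coefficients in small excess}\label{app:coefficients}

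The matrix $C_{3r+2e,r}$ is square of size $\binom{r+e-1}{e}$. Let $q$
record the excess. Expanding the second series in \eqref{eq:series} gives
\[
\sum_eu_{3r+2e,r}\,q^e
=\sum_{0\le j\le r/2}(-1)^j\binom{r-j}{j}
\frac{q^{3j}}{(1-q)^{r-2j}(1-q^2)^j(1-q^3)^j}.
\]
For $e\le5$ only $j=0$ and $j=1$ contribute. Theorem~\ref{thm:odd}
therefore gives the following kernel dimensions, for every $r\ge1$:
\[
\begin{array}{c|c}
\text{weight }n&\dim\ker C_{n,r}\\\hline
3r,\ 3r+2,\ 3r+4&0\\
3r+6&r-1\\
3r+8&(r-1)(r-2)\\
3r+10&(r-1)\bigl(\binom{r-1}2+1\bigr)
\end{array}
\]
For $r=2$ the last three rows are the dimensions $1,0,1$ of the spaces of
cusp forms of weights $12$, $14$ and $16$.

\end{document}
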